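# A conservative method-of-lines framework for energy stable ALE methods with general mass matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every algebraically stable Runge–Kutta method can be used on a moving mesh so that the fully discrete scheme is at once energy stable, conservative and free-stream preserving, with its classical order intact. The mass matrix need not be diagonal and the spatial operator may be nonlinear. The energy estimate only requires that no quadrature weight loses its whole volume within one step. This strengthens the framework of Lundquist, Malan and Nordström, which is restricted to diagonal norms and is conservative only with symplectic Runge–Kutta methods. The construction computes the stages in square-root variables and completes the step in conservative variables. We prove that conservative variables alone fail for every method of order at least two with distinct abscissae. We also derive an error estimate that is uniform in the mesh size, and extend the construction to all second order A-stable one-leg methods, including BDF2.

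## 1. Introduction

On a stationary mesh, the method-of-lines carries three properties of a semi-discretization over to the fully discrete level. Every Runge–Kutta method is conservative and preserves constant solutions, and the algebraically stable ones also retain energy estimates for all step sizes [4, 6, 12]. On a moving mesh the norm depends on time, and the outcome depends on which variables are marched.

Arbitrary Lagrangian–Eulerian (ALE) methods usually march the conserved variables. Implicit Euler can then be made unconditionally stable [9], whereas the standard second order methods are only known to be conditionally stable [1, 10]. High order unconditional stability is available for special space-time schemes, namely discontinuous Galerkin methods with sufficiently accurate quadrature [2] and summation-by-parts (SBP) in time [18]. The Runge–Kutta estimates in [2, 8] involve step size restrictions or growth factors. Relaxation [19] can enforce an energy law conservatively, but it makes the step solution dependent and needs the step to be small relative to the problem.

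Lundquist, Malan and Nordström [14] instead multiply the solution by the square root of the Jacobian. Their main result is that, for diagonal-norm SBP operators, an energy estimate on the moving mesh is equivalent to semi-boundedness in the new variable. They obtain free-stream preservation by marching the square root of the Jacobian as well. They point out that finite elements with a consistent mass matrix are not covered. In addition, mass is a quadratic function of their variables, so Radau methods, for example, do not conserve it. Square-root variables appear earlier in variable density flow [11], and in compressible flow, where conservation is obtained from symplectic integrators [3, 20].

Several recent works treat parts of this problem for particular models. Ma [15] uses an isometric transport between finite element spaces to obtain an exact kinetic energy balance. Wang, Huang, Yang and Wei [21] prove a BDF2 energy law for two-phase flow on evolving meshes, and Ma and Rao [16] apply algebraically stable methods to geometric flows. Cheng, Cai and Qiu [5] follow a non-conservative explicit step by a conservative correction, with polynomial exactness as their aim.

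In this paper we obtain all three properties together, for any positive definite mass matrix and any algebraically stable Runge–Kutta method. This includes the Gauss, Radau and Lobatto IIIC families and Crouzeix's diagonally implicit methods of orders three and four. To our knowledge no such result was available, even for diagonal norms. The key is an exact identity showing that a conservative update, applied after square-root stages, cannot create energy. Among methods with distinct abscissae, the class of admissible methods cannot be enlarged.

Section 2 recalls the continuous laws, and section 3 extends the equivalence of [14] to general mass matrices. Section 4 contains the barrier for conservative variables and the main result, Proposition 4.4. Free-stream preservation, accuracy and multistep methods are treated in sections 5, 6 and 7. Section 8 concludes.

## 2. The continuous framework

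Consider $u_t=Du+F$, with suitable boundary conditions, on a domain $\Omega(t)\subset\mathbb R^d$. The domain is the image of a fixed reference domain under a prescribed map with velocity $\dot x$ and Jacobian $J>0$, so that $\dot J=(\nabla\cdot\dot x)J$. For a test function $\phi$ that is constant along mesh trajectories, the Reynolds transport theorem gives
$$
\frac{d}{dt}(\phi,u)_\Omega=\mathcal R(u;\phi):=\big(\phi,Du+F+\nabla\cdot(\dot xu)\big)_\Omega . \tag{2.1}
$$
The choice $\phi=1$ is the mass balance. The same theorem gives the energy rate
$$
\frac12\frac d{dt}\|u\|_\Omega^2=\mathcal R(u;u)-\frac12\big(u,(\nabla\cdot\dot x)u\big)_\Omega . \tag{2.2}
$$
Finally, a constant solution $u_\infty$ satisfies
$$
\mathcal R(u_\infty;\phi)=\big(\phi,(\nabla\cdot\dot x)u_\infty\big)_\Omega . \tag{2.3}
$$
We aim to retain all three relations after discretization in space and time.

## 3. The semi-discrete framework

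Products, quotients, square roots, absolute values and inequalities of vectors are taken componentwise, and $x^\pm=\max(\pm x,0)$. We write $\underline x=\operatorname{Diag}(x)$, and $\|\cdot\|$ is the Euclidean norm.

### 3.1. The semi-discrete scheme

Let $\Phi$ be a constant $Q\times N$ matrix of rank $N$. For $w\in\mathbb R^Q$ define
$$
M[w]=\Phi^T\underline w\,\Phi,\qquad (U,\tilde U)_w=U^TM[w]\tilde U,
$$
and write $\|U\|_w^2=(U,U)_w$ when $w\ge0$. We consider mass matrices $M[w(t)]$ with continuously differentiable weights $w(t)>0$.

Diagonal norms correspond to $\Phi=I$. For finite elements, $\Phi$ evaluates the basis at the points of a positive reference quadrature, and $w$ contains the quadrature weights times $J$. Appendix A shows that every smooth positive definite family of matrices on a compact time interval has this form.

The analogue of (2.1), including boundary terms and data, is
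$$
\frac d{dt}\big(M[w]U\big)=R(t,U). \tag{3.1}
$$
As in (2.2), it implies
$$
\frac12\frac d{dt}\|U\|_w^2=\mathcal E(t,U):=U^TR(t,U)-\frac12(U,U)_{\dot w}. \tag{3.2}
$$

**Definition 3.1.** The scheme (3.1) is *dissipative* if $R$ is continuous and, for all $t,U,\tilde U$,
$$
(U-\tilde U)^T\big(R(t,U)-R(t,\tilde U)\big)\le\tfrac12(U-\tilde U,U-\tilde U)_{\dot w}.
$$
A constant vector $U_\infty$ is a *free stream* if $R(t,U_\infty)=M[\dot w]U_\infty$ for all $t$.

A linear scheme is dissipative exactly when $\mathcal E\le0$ for zero data. This is the energy condition of [14] with $\alpha=0$.

### 3.2. Example

Consider $u_t+a\cdot\nabla u=\epsilon\Delta u$ with constant $a$ and $\epsilon\ge0$. Use continuous finite elements with polynomial element maps and basis $\phi_j$. A positive quadrature of sufficiently high degree then reproduces the consistent mass matrix exactly. With $\beta=n^T(a-\dot x)$ and inflow data $g$, let
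$$
R_j=\big(\nabla\phi_j,(a-\dot x)u_h-\epsilon\nabla u_h\big)_\Omega-\big(\phi_j,\beta^+u_h-\beta^-g\big)_{\partial\Omega}.
$$
Integration by parts yields
$$
\mathcal E=-\epsilon\|\nabla u_h\|_\Omega^2-\tfrac12(u_h,|\beta|u_h)_{\partial\Omega}+(u_h,\beta^-g)_{\partial\Omega}.
$$
The scheme is thus dissipative for every $\epsilon\geq0$. If $g$ is constant, then $u_h=g$ is a free stream.

### 3.3. Variable substitution

We take square roots of the weights, which preserves sparsity. Given a positive vector $\rho\in\mathbb R^Q$, not necessarily equal to $\sqrt w$, define
$$
\dot\rho=\frac{\dot w}{2\rho},\qquad S=\underline\rho\,\Phi,\qquad \dot S=\underline{\dot\rho}\,\Phi .
$$
Then $S^TS=M[\rho^2]$ and
$$
S^T\dot S=\dot S^TS=\tfrac12M[\dot w]. \tag{3.3}
$$
Every $V\in\mathbb R^Q$ has the orthogonal decomposition
$$
V=SU+W,\qquad U=M[\rho^2]^{-1}S^TV,\qquad S^TW=0. \tag{3.4}
$$
With this $U$ and $R=R(t,U)$, we set
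$$
f(t,\rho,V)=\dot SU+SZ,\qquad M[\rho^2]Z=R-M[\dot w]U-\dot S^TW. \tag{3.5}
$$
The term $\dot S^TW$ is a coupling of the kind used in Kato's transport of a moving subspace [13]. It is needed because Runge–Kutta stages leave the range of $S$.

**Lemma 3.2.** For fixed $\rho>0$ and $\dot w$, the vector $f$ in (3.5) is linear in the pair $(V,R)$. For arbitrary $V$ and $R$,
$$
S^Tf+\dot S^TV=R,\qquad V^Tf=U^TR-\tfrac12(U,U)_{\dot w}. \tag{3.6}
$$

*Proof.* Linearity is clear. By (3.3)–(3.5),
$$
S^Tf=R-\tfrac12M[\dot w]U-\dot S^TW,\qquad \dot S^TV=\tfrac12M[\dot w]U+\dot S^TW .
$$
Their sum is the first identity. Since $W^TS=0$, we have $V^Tf=U^TS^Tf+W^T\dot SU$. The terms containing $W$ cancel, leaving the second identity. ∎

**Proposition 3.3.** Let $\rho=\sqrt{w(t)}$ and $\alpha\in\mathbb R$, and consider
$$
\frac{dV}{dt}=f(t,\rho,V)+\alpha W. \tag{3.7}
$$
If $U$ solves (3.1), then $V=SU$ solves (3.7). If $V$ solves (3.7), then $U$ in (3.4) solves (3.1). Moreover, the following are equivalent:

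1. $\mathcal E(t,U)\le\alpha\|U\|_w^2$ for all $U\in\mathbb R^N$.
2. $V^T(f+\alpha W)\le\alpha\|V\|^2$ for all $V\in\mathbb R^Q$.

*Proof.* Here $\dot S=dS/dt$. If $U$ solves (3.1) and $V=SU$, then $W=0$ and $Z=dU/dt$, so (3.7) holds. Conversely, $M[w]U=S^TV$ has derivative $S^T(f+\alpha W)+\dot S^TV=R$. Finally, $\|V\|^2=\|U\|_w^2+\|W\|^2$ and (3.6) give
$$
V^T(f+\alpha W)-\alpha\|V\|^2=\mathcal E(t,U)-\alpha\|U\|^2_w .\qquad ∎
$$

For $\Phi=I$ we have $W=0$ and recover the semi-discrete equivalence of [14], up to a constant diagonal scaling of the variables. From now on we use (3.7) with $\alpha=0$.

## 4. The fully discrete framework

Consider an $s$-stage Runge–Kutta method $(A,b)$ with abscissae $c=A\mathbf 1$. It is *algebraically stable* if $b\ge0$ and
$$
m=\underline bA+A^T\underline b-bb^T
$$
is positive semidefinite. If $y_i=y_0+\tau\sum_ja_{ij}k_j$ and $\tilde y=y_0+\tau\sum_ib_ik_i$, expanding the square gives the classical identity [4, 6]
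$$
\|\tilde y\|^2+\tau^2\sum_{i,j}m_{ij}k_i^Tk_j=\|y_0\|^2+2\tau\sum_ib_i\,y_i^Tk_i . \tag{4.1}
$$
We also use the classical converse [4, 6], [12, section IV.12]:

**(AN)** If the $c_i$ are distinct and the method is not algebraically stable, then one step increases $|y|$ for some scalar problem $y'=\lambda(t)y$ with $\operatorname{Re}\lambda(t)\le0$.

Such a problem is a real semi-bounded $2\times2$ system. In particular, A-stability does not guarantee an energy estimate for a time dependent system such as (3.7).

We call $A$ *coercive* if $\underline\lambda A+A^T\underline\lambda$ is positive definite for some vector $\lambda>0$. The Gauss, Radau IA and Radau IIA methods have this property, as do diagonally implicit methods with positive diagonal [12, section IV.14].

Let $\tau$ be the step size, $t_{n,i}=t_n+c_i\tau$ and $\dot w_i=\dot w(t_{n,i})$. Given stage values $U_i$, put $R_i=R(t_{n,i},U_i)$. The *conservative update* is
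$$
w^{n+1}=w^n+\tau\sum_ib_i\dot w_i,\qquad M[w^{n+1}]U^{n+1}=M[w^n]U^n+\tau\sum_ib_iR_i . \tag{4.2}
$$
It inherits every local and global flux balance of $R$.

If $w^0=w(t_0)$, the method has order $p$, and $w$ is a polynomial of degree at most $p$ on each step, then $w^n=w(t_n)$ exactly. This covers nodes moving linearly within each step when $p\ge d$. For general smooth motion the error in $w^n$ is $O(\tau^p)$.

### 4.1. Limitations of the two standard approaches

Suppose first that $(\rho,V)$ is marched by the Runge–Kutta method, as in [14]. Take $N=Q=1$, $\Phi=1$, $R=0$ and $w^n=U^n=1$, so that the mass $\rho V$ should remain $1$. Here $f=-\dot\rho U$. With $z_i=\tau\dot w_i$, the polarized form of (4.1) gives
$$
\rho^{n+1}V^{n+1}=1+\tfrac14z^Tmz+O(\|z\|^3).
$$
Conservation therefore forces $m=0$, that is, a symplectic method. This excludes all L-stable methods.

The other standard approach combines (4.2) with conservative stages,
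$$
w_i=w^n+\tau\sum_ja_{ij}\dot w_j,\qquad M[w_i]U_i=M[w^n]U^n+\tau\sum_ja_{ij}R_j . \tag{4.3}
$$
It is conservative and free-stream preserving, but it meets an order barrier.

**Proposition 4.1.** Let the method have distinct abscissae and order at least two. For every $\varepsilon>0$ there is a smooth linear scheme with $N=Q=2$, $\Phi=I$, $\mathcal E\le0$ and $\tau|\dot w|\le\varepsilon w$, for which one step of (4.3), (4.2) strictly increases the energy.

*Proof.* By (AN) we may assume algebraic stability. If $b_i=0$, then $m_{ii}=0$, and hence $m_{ij}=b_ja_{ji}=0$ for all $j$. Such stages do not affect the result and can be deleted. So let $b>0$ and $\tau=1$. Order two gives $\mathbf 1^Tm\mathbf 1=0$, hence $m\mathbf 1=0$, which reads
$$
b^T(A+\underline c)=b^T. \tag{4.4}
$$

Consider first one component, with initial weight $1$, initial value $0$, rates $\dot w_i=z_i$ and residuals $r_i$. Its stage vector is $u=Ar/(\mathbf 1+Az)$. Put $e_i=u_ir_i-\frac12z_iu_i^2$ and
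$$
\delta(z,r)=2b^Te-\frac{(b^Tr)^2}{1+b^Tz},
$$
so that its final energy is $2b^Te-\delta$. We have $\delta(0,\mathbf 1)=0$, and we claim that $\delta$ takes negative values arbitrarily near $(0,\mathbf 1)$.

Write $r=\mathbf 1+\eta$ and
$$
g=A\eta-\underline cAz,\qquad k=\eta-(A+\underline c)z .
$$
Then $u-c=g/(\mathbf 1+Az)$. In the Taylor expansion in $(z,\eta)$, the quadratic part of $2e_i$ is $2g_ik_i$. That of the fraction in $\delta$ is $(b^T\eta-b^Tz)^2$, which equals $(b^Tk)^2$ by (4.4). Since $g=Ak+(A^2+A\underline c-\underline cA)z$, the quadratic part of $\delta$ is
$$
k^Tmk+2k^T\underline b\,(A^2+A\underline c-\underline cA)z .
$$
If the claim were false, this form in the independent variables $k,z$ would be nonnegative, which forces $A^2=\underline cA-A\underline c$. Multiplying by powers of $A$ and taking traces gives $\operatorname{tr}A^j=0$ for all $j\ge2$, so $A$ is nilpotent. But $m_{ii}\ge0$ gives $a_{ii}\ge b_i/2>0$, a contradiction.

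Fix $(z,r)$ with $\delta<0$ and $z$ as small as required. Add a second component with constant weight $1$, initial value $L$, and residuals $\sigma_i$ satisfying $\sigma_i\big(L+(A\sigma)_i\big)=-e_i$. For large $L$ the implicit function theorem gives a solution $\sigma=O(1/L)$. By (4.1), the total energy changes by $-\delta-\sigma^Tm\sigma$, which is positive for large $L$.

It remains to realize these stages by a linear scheme. The vector $F_i=(r_i-\frac12z_iu_i,\sigma_i)^T$ is orthogonal to $U_i=(u_i,L+(A\sigma)_i)^T$. Hence $F_i=K_iU_i$ for the skew-symmetric matrix
$$
K_i=(F_iU_i^T-U_iF_i^T)/\|U_i\|^2=O(1/L).
$$
Interpolate $z_i$ and $K_i$ at the abscissae by polynomials, and let $R=\big(K(t)+\frac12M[\dot w]\big)U$. Then $\mathcal E\equiv0$. Since $z$ and $K$ are small, the constructed stages are the unique solution of (4.3). ∎

### 4.2. The fully discrete scheme

We now compute the stages in square-root variables,
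$$
\rho_i=\sqrt{w^n}+\tau\sum_ja_{ij}\dot\rho_j,\qquad \dot\rho_j=\frac{\dot w_j}{2\rho_j}, \tag{4.5}
$$
$$
V_i=\underline{\sqrt{w^n}}\,\Phi U^n+\tau\sum_ja_{ij}f_j,\qquad f_j=f(t_{n,j},\rho_j,V_j). \tag{4.6}
$$
We recover $U_i$ from $(\rho_i,V_i)$ by (3.4), and *complete the step with (4.2)*.

The equations (4.5) do not involve the solution, and they decouple over the $Q$ points. For a diagonally implicit method, (4.6) is solved one stage at a time. Each stage is then a sparse system for $(U_i,Z_i)$, or for $U_i$ alone if $\Phi=I$.

For the moment, assume that
$$
\kappa\tau|\dot w_i|<w^n\quad(i=1,\dots,s),\qquad \kappa=\max(2\|A\|_\infty,\|b\|_1). \tag{4.7}
$$

**Lemma 4.2.** Under (4.7) we have $w^{n+1}>0$, and (4.5) has exactly one solution with $\frac12\sqrt{w^n}\le\rho_i\le\frac32\sqrt{w^n}$.

*Proof.* Positivity follows from $\kappa\ge\|b\|_1$. At each point put $x_i=\rho_i/\sqrt{w^n}$ and $z_i=\tau\dot w_i/w^n$. Then (4.5) reads $x=\mathbf 1+A\big(z/(2x)\big)$. The right hand side maps $[\frac12,\frac32]^s$ into itself, with Lipschitz constant at most $2\|A\|_\infty\|z\|_\infty<1$. ∎

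We always use this solution.

### 4.3. A fully discrete Reynolds transport theorem

Write $\mathcal E_i=U_i^TR_i-\frac12(U_i,U_i)_{\dot w_i}$. The idea is to measure the stages relative to the end value $\xi=U^{n+1}$, treated as a constant. Define
$$
y_0=\underline{\sqrt{w^n}}\,\Phi(U^n-\xi),\qquad y_i=V_i-S_i\xi,\qquad k_i=f_i-\dot S_i\xi .
$$
By (4.5) and (4.6), $y_i=y_0+\tau\sum_ja_{ij}k_j$, so (4.1) applies. By (3.3) and (3.6),
$$
y_i^Tk_i=\mathcal E_i-\xi^TR_i+\tfrac12(\xi,\xi)_{\dot w_i}.
$$
The right hand side of (4.1) therefore equals
$$
\|U^n\|_{w^n}^2+2\tau\sum_ib_i\mathcal E_i-2\xi^T\Big(M[w^n]U^n+\tau\sum_ib_iR_i\Big)+\xi^TM\Big[w^n+\tau\sum_ib_i\dot w_i\Big]\xi .
$$
By (4.2), the last two terms sum to $-\|U^{n+1}\|^2_{w^{n+1}}$. This proves the following identity.

**Lemma 4.3.** Assume (4.7). For any Runge–Kutta method and arbitrary vectors $R_i$, the relations (4.5), (4.6), (4.2) imply
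$$
\|U^{n+1}\|_{w^{n+1}}^2=\|U^n\|_{w^n}^2+2\tau\sum_ib_i\mathcal E_i-\Big\|y_0+\tau\sum_ib_ik_i\Big\|^2-\tau^2\sum_{i,j}m_{ij}k_i^Tk_j . \tag{4.8}
$$

### 4.4. Large deformations

Condition (4.7) essentially bounds $\tau|\nabla\cdot\dot x|$. When $b\ge0$ it can be weakened to
$$
\tau\sum_ib_i\dot w_i^-<w^n . \tag{4.9}
$$
This places no limit on expansion. At a point where the rates $\dot w_i$ have one sign, it only says that $w^n$ and $w^{n+1}$ are positive.

Let $\theta\in\{0,1\}^Q$ equal one exactly at the points where (4.7) fails. Define the gains $\nu_i=\theta\dot w_i^+$ and losses $\ell_i=\theta\dot w_i^-$. In the stage equations (4.5), (4.6), including the definition of $f$, replace $w^n$, $\dot w_i$ and $R_i$ by
$$
\bar w^n=w^n-\tau\sum_ib_i\ell_i,\qquad \dot{\bar w}_i=\dot w_i-\nu_i+\ell_i,\qquad \bar R_i=R_i-M[\nu_i]U_i+M[\ell_i]U^n . \tag{4.10}
$$
These data satisfy (4.7), because $\dot{\bar w}_i=0$ and $\bar w^n>0$ wherever $\theta=1$. The update (4.2) is performed with the original data. If (4.7) holds everywhere, nothing changes. From now on, "the scheme" includes this modification.

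### 4.5. The energy method

We can now state the main result.

**Proposition 4.4.** Let the Runge–Kutta method be algebraically stable, and let (4.9) hold. Then $w^{n+1}>0$, and the conservative scheme above has the following properties.

1. For any $R$, every solution satisfies
$$
\|U^{n+1}\|_{w^{n+1}}^2\le\|U^n\|_{w^n}^2+2\tau\sum_ib_i\,\mathcal E(t_{n,i},U_i). \tag{4.11}
$$
In particular, the energy does not increase if $\mathcal E\le0$.
2. If (3.1) is dissipative, any two solutions satisfy
$$
\|U^{n+1}-\tilde U^{n+1}\|_{w^{n+1}}\le\|U^n-\tilde U^n\|_{w^n}.
$$
3. If (3.1) is dissipative and $A$ is coercive, the stage equations have exactly one solution.

Conversely, if the abscissae are distinct and the energy never increases for linear schemes with $\mathcal E\le0$, then the method is algebraically stable.

*Proof.* Let $\bar w^{n+1}$ and $\bar U$ be the result of (4.2) with the data (4.10). Lemma 4.2 gives $\bar w^{n+1}>0$. Comparing the two updates,
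$$
w^{n+1}=\bar w^{n+1}+\tau\sum_ib_i\nu_i>0,\qquad M[w^{n+1}]U^{n+1}=M[\bar w^{n+1}]\bar U+\tau\sum_ib_iM[\nu_i]U_i .
$$
Multiply the second relation by $2(U^{n+1})^T$, and apply $2(x,y)_\omega\le\|x\|_\omega^2+\|y\|_\omega^2$ to each term on the right. This gives
$$
\|U^{n+1}\|^2_{w^{n+1}}\le\|\bar U\|^2_{\bar w^{n+1}}+\tau\sum_ib_i\|U_i\|^2_{\nu_i}.
$$
Since $m$ is positive semidefinite, Lemma 4.3 gives
$$
\|\bar U\|^2_{\bar w^{n+1}}\le\|U^n\|^2_{\bar w^n}+2\tau\sum_ib_i\bar{\mathcal E}_i ,
$$
where, by (4.10),
$$
2\bar{\mathcal E}_i=2\mathcal E_i-\|U_i\|^2_{\nu_i}+\|U^n\|^2_{\ell_i}-\|U_i-U^n\|^2_{\ell_i}.
$$
Combining the last three displays proves (4.11).

This argument holds for arbitrary vectors $R_i$. The geometric quantities do not depend on the solution, and the remaining equations of the scheme are linear in $(U^n,V_i,R_i,U^{n+1})$. The argument therefore applies to the difference of two solutions, and statement 2 follows.

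For statement 3, fix $U^n$ and regard $f_i$ as a function of $V_i$. Let $\Delta$ denote the difference between two arguments. Lemma 3.2 and dissipativity give
$$
\Delta V_i^T\Delta f_i=\Delta U_i^T\Delta R_i-\tfrac12(\Delta U_i,\Delta U_i)_{\dot w_i}-\tfrac12\|\Delta U_i\|^2_{\nu_i+\ell_i}\le0. \tag{4.12}
$$
The rest is the classical argument of [12, section IV.14]. Coercivity implies that $A$ is invertible and that $\underline\lambda A^{-1}$ has a positive definite symmetric part. With $V_0$ the constant term in (4.6), the stage equations read
$$
\lambda_i\sum_j(A^{-1})_{ij}(V_j-V_0)-\tau\lambda_if_i(V_i)=0,\qquad i=1,\dots,s.
$$
The left hand side is a continuous and strongly monotone map of $\mathbb R^{sQ}$ into itself, and hence a bijection.

Finally, for $\Phi=I$ and $w\equiv\mathbf 1$ the scheme is the Runge–Kutta method itself, so the converse is (AN). ∎

Condition (4.9) does not involve the spatial operator, and the mesh motion contributes no growth factor to (4.11).

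## 5. Free-stream preservation

The discrete counterpart of (2.3) requires no further change to the scheme.

**Proposition 5.1.** Assume either (4.7), or $b\ge0$ and (4.9). If $U^n=U_\infty$ is a free stream, then $V_i=S_iU_\infty$ solves the stage equations and gives $U^{n+1}=U_\infty$.

*Proof.* For these stages $U_i=U_\infty$, $W_i=0$ and $R_i=M[\dot w_i]U_\infty$. By (4.10), also $\bar R_i=M[\dot{\bar w}_i]U_\infty$. Thus $Z_i=0$ in (3.5), and $f_i=\dot S_iU_\infty$. Equation (4.6) is then (4.5) multiplied componentwise by $\Phi U_\infty$. Finally, (4.2) gives $M[w^{n+1}]U^{n+1}=M[w^{n+1}]U_\infty$. ∎

Under the assumptions of Proposition 4.4(3), this is the only solution.

## 6. Accuracy

Let $t_n=n\tau\le T$ and $w^0=w(0)$. Regularity assumptions refer to a compact interval $I$ containing $[0,T]$ and all stage times. For small $\tau$ condition (4.7) holds, so the modification (4.10) is inactive.

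### 6.1. The classical order

Switching variables within the step introduces no new order conditions.

**Proposition 6.1.** Let $w$ and $R$ be smooth, let $U$ solve (3.1) on $[0,T]$, and let $U^0=U(0)$. For small $\tau$, take the stage solution given by the implicit function theorem. If the Runge–Kutta method has order $p$, then $w^n-w(t_n)$ and $U^n-U(t_n)$ are $O(\tau^p)$.

*Proof.* The scheme is a one-step method for the smooth system
$$
\omega'=\dot w(t),\qquad (M[\omega]U)'=R(t,U). \tag{6.1}
$$
For any solution of (6.1) with $\omega>0$, put $\rho=\sqrt\omega$, $V=\underline\rho\,\Phi U$ and $Y=M[\omega]U$. As in Proposition 3.3, these functions solve
$$
\rho'=\frac{\dot w}{2\rho},\qquad V'=f(t,\rho,V),\qquad\omega'=\dot w,\qquad Y'=R\big(t,U(\rho,V)\big), \tag{6.2}
$$
with $U(\rho,V)$ given by (3.4).

Equations (4.5), (4.6) and (4.2) are precisely the $(\rho,V)$ stages and the $(\omega,Y)$ update of one ordinary Runge–Kutta step for (6.2). The local errors in $\omega$ and $Y$ are therefore $O(\tau^{p+1})$, and so is that in $U=M[\omega]^{-1}Y$. This holds uniformly for initial data near the exact solution. Transporting the local errors with the Lipschitz continuous flow of (6.1) gives the result. ∎

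### 6.2. An estimate uniform in the mesh size

The constant in Proposition 6.1 depends on derivatives of $R$, and thus on the mesh size. On stationary meshes, B-convergence theory removes this dependence at the level of the stage order [12, section IV.15]. We show that the same holds here. The method has stage order $q\ge1$ if $Ac^{j-1}=c^j/j$ and $b^Tc^{j-1}=1/j$ for $1\le j\le q$.

Let $U_*$ be a comparison function, such as a projection of the solution of the PDE, with defect $\delta$ defined by
$$
\frac d{dt}\big(M[w]U_*\big)=R(t,U_*)+M[w]\delta .
$$

**Proposition 6.2.** Let (3.1) be dissipative. Let the method be algebraically stable, with coercive $A$ and stage order $q$. Suppose that, on $I$,
$$
|w^{(j)}|\le Kw,\qquad \|U_*^{(j)}\|_w\le K\quad(0\le j\le q+1),\qquad\|\delta\|_w\le\varepsilon .
$$
Then there are $C$ and $\tau_0>0$, depending only on $K$, $I$ and the method, such that for $\tau\le\tau_0$,
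$$
\|U^n-U_*(t_n)\|_{w(t_n)}\le C\big(\|U^0-U_*(0)\|_{w(0)}+\varepsilon+\tau^q\big).
$$

*Proof.* All $w(t)$ are comparable to $w(0)$. We measure weights componentwise relative to $w(0)$, and their square roots relative to $\sqrt{w(0)}$. Solution vectors are measured in $\|\cdot\|_{w(0)}$, residuals in its dual norm, and vectors $V$ in the Euclidean norm. In these norms, a weight of size $O(x)$ gives an operator $M[\cdot]$ of size $O(x)$, and the same holds for $S$ and $S^T$ in terms of $\rho$. Also, $M[\omega]^{-1}=O(1)$ when $\omega$ is comparable to $w(0)$. None of these bounds depends on $N$, $Q$ or $\Phi$.

*Geometry.* The quadrature in (4.2) has local error $O(\tau^{q+1})$, so $w^n-w(t_n)=O(\tau^q)$. On step $n$ define
$$
\omega(t)=w^n+w(t)-w(t_n),\qquad\sigma=\sqrt\omega,\qquad y=\underline\sigma\,\Phi U_* .
$$
For small $\tau$, the derivatives of $\sigma$ and $y$ up to order $q+1$ are $O(1)$. Since $\sigma'=\dot w/(2\sigma)$, the values $\sigma(t_{n,i})$ satisfy (4.5) up to $O(\tau^{q+1})$. The contraction in Lemma 4.2 has constant at most $1/2$ for small $\tau$. Hence
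$$
\rho_i-\sigma(t_{n,i})=O(\tau^{q+1}),\qquad\dot\rho_i-\sigma'(t_{n,i})=O(\tau^{q+1}),\qquad\rho_i^2-w(t_{n,i})=O(\tau^q).
$$

*Stages.* Let $V_i^*=S_iU_*(t_{n,i})=y(t_{n,i})+O(\tau^{q+1})$. Its decomposition (3.4) has $U=U_*(t_{n,i})$ and $W=0$ exactly, so no derivative of $R$ is needed. With all functions evaluated at $t_{n,i}$,
$$
f_i(V_i^*)=\dot S_iU_*+S_iM[\rho_i^2]^{-1}M[w](U_*'-\delta)=y'+O(\tau^q+\varepsilon).
$$
Put $\eta=\tau(\tau^q+\varepsilon)$. The stage order conditions give
$$
V_i^*=y(t_n)+\tau\sum_ja_{ij}f_j(V_j^*)+\Delta_i,\qquad\Delta_i=O(\eta).
$$
Take one step of the scheme from $(w^n,U_*(t_n))$, with stages $V_i$ and result $\hat U$. Set $E_i=V_i-V_i^*$ and $g_i=\tau\big(f_i(V_i)-f_i(V_i^*)\big)$. Then $E_i=\sum_ja_{ij}g_j-\Delta_i$, and $g_i^TE_i\le0$ by (4.12). Therefore
$$
\sum_{i,j}\lambda_ia_{ij}g_i^Tg_j\le\sum_i\lambda_ig_i^T\Delta_i .
$$
Coercivity gives $g_i=O(\eta)$, and then $E_i=O(\eta)$. The first identity in (3.6) now yields
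$$
\tau\big(R_i-R(t_{n,i},U_*(t_{n,i}))\big)=S_i^Tg_i+\tau\dot S_i^TE_i=O(\eta).
$$

*Update.* The function $Y=M[\omega]U_*$ has bounded derivatives up to order $q+1$, and $Y'=R(t,U_*)+O(\tau^q+\varepsilon)$. Thus
$$
M[w^{n+1}]\hat U=Y(t_n)+\tau\sum_ib_iY'(t_{n,i})+O(\eta)=Y(t_{n+1})+O(\eta).
$$
Since $\omega(t_{n+1})-w^{n+1}=O(\tau^{q+1})$, we obtain $\hat U-U_*(t_{n+1})=O(\eta)$. By Proposition 4.4(2),
$$
\|U^{n+1}-U_*(t_{n+1})\|_{w^{n+1}}\le\|U^n-U_*(t_n)\|_{w^n}+C\eta .
$$
Summation over $n$ completes the proof. ∎

## 7. Multistep methods

Consider a one-leg method with constant step size,
$$
\sum_{j=0}^k\alpha_jy_j=\tau F(\bar t,\bar y),\qquad \bar t=\sum_j\beta_jt_{n+j},\qquad \bar y=\sum_j\beta_jy_j .
$$
Assume that its generating polynomials are coprime, that it is A-stable, and that it has order two:
$$
\sum_j\alpha_j=0,\qquad\sum_jj\alpha_j=\sum_j\beta_j=1,\qquad\sum_jj^2\alpha_j=2\sum_jj\beta_j .
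$$
BDF2 is the main example. By Dahlquist's theorem [7], [12, section V.6], there are an inner product $\langle\cdot,\cdot\rangle_G$ on $\mathbb R^k$ and a vector $\gamma\in\mathbb R^{k+1}$ such that, for all $y\in\mathbb R^{k+1}$,
$$
2(\alpha^Ty)(\beta^Ty)=|(y_1,\dots,y_k)|_G^2-|(y_0,\dots,y_{k-1})|_G^2+(\gamma^Ty)^2. \tag{7.1}
$$

At each of the $Q$ points we store histories $r=(\rho_0,\dots,\rho_{k-1})$ and $v=(V_0,\dots,V_{k-1})$. Apply the one-leg method to $\rho'=\dot w/(2\rho)$, $V'=f$, obtaining $\tilde r=(\rho_1,\dots,\rho_k)$ and $\tilde v=(V_1,\dots,V_k)$. This is a single implicit Euler stage for $(\bar\rho,\bar V)$, with step $\tau\beta_k/\alpha_k>0$. We assume that its geometric part has a solution with $\bar\rho>0$ and $\tilde r\ne0$. This assumption does not involve $R$.

With $\dot\rho$, $f$ and $\bar U$ evaluated at $(\bar t,\bar\rho,\bar V)$, define at each point
$$
\omega=|r|_G^2+\tau\dot w(\bar t),\qquad\mu=\langle r,v\rangle_G+\tau(\bar\rho f+\dot\rho\bar V).
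$$
The new histories are
$$
r_{\rm new}=\frac{\sqrt\omega}{|\tilde r|_G}\tilde r,\qquad v_{\rm new}=\tilde v-\frac{\langle\tilde r,\tilde v\rangle_G}{|\tilde r|_G^2}\tilde r+\frac\mu\omega r_{\rm new}. \tag{7.2}
$$
As on a stationary mesh, the volumes, conserved variables and energy involve the whole history. They are
$$
\hat w=|r|_G^2\in\mathbb R^Q,\qquad Y=\Phi^T\langle r,v\rangle_G\in\mathbb R^N,\qquad H=\sum_{\rm points}|v|_G^2 .
$$
By (3.4), $H$ bounds $\|U\|_{\rho^2}^2$ at each stored level, up to a constant depending only on $G$.

**Proposition 7.1.** The histories (7.2) are well defined and satisfy
$$
\hat w_{\rm new}=\hat w+\tau\dot w(\bar t),\qquad Y_{\rm new}=Y+\tau R(\bar t,\bar U),\qquad H_{\rm new}\le H+2\tau\mathcal E(\bar t,\bar U).
$$
Free streams are preserved in the sense of Proposition 5.1. For smooth problems, with starting values accurate to $O(\tau^2)$, the method converges with order two.

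*Proof.* At each point put $e=|v|_G^2+2\tau\bar Vf$. Applying (7.1) to $y_j=V_j-\xi\rho_j$ gives, for every real $\xi$,
$$
|\tilde v-\xi\tilde r|_G^2+(\gamma^TV-\xi\gamma^T\rho)^2=e-2\xi\mu+\xi^2\omega . \tag{7.3}
$$
Comparing coefficients,
$$
\omega-|\tilde r|_G^2=(\gamma^T\rho)^2,\qquad\mu-\langle\tilde r,\tilde v\rangle_G=(\gamma^T\rho)(\gamma^TV). \tag{7.4}
$$
In particular $\omega>0$. By construction, $|r_{\rm new}|_G^2=\omega$ and $\langle r_{\rm new},v_{\rm new}\rangle_G=\mu$. Orthogonality and (7.3) give
$$
|v_{\rm new}|_G^2=\min_\xi|\tilde v-\xi\tilde r|_G^2+\frac{\mu^2}\omega\le\Big(e-\frac{\mu^2}\omega\Big)+\frac{\mu^2}\omega=e .
$$
The three stated relations now follow from (3.6).

For a free stream, $v=ur$ at each point, where $u$ is the corresponding entry of $\Phi U_\infty$. As in Proposition 5.1, $\tilde v=u\tilde r$ solves the stage equation. Then $\mu=u\omega$, and $v_{\rm new}=ur_{\rm new}$.

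For the order, constant sequences in (7.1) give $\sum_j\gamma_j=0$. Let $\iota=(0,\dots,k-1)$. Polarizing (7.1) with the pairs of sequences $(1,j)$ and $(1,j^2)$ gives $|\mathbf 1|_G=1$ and $\sum_jj^2\alpha_j=2\langle\iota,\mathbf 1\rangle_G+1$. The choice $y_j=j$ then yields
$$
\Big(\sum_jj\gamma_j\Big)^2=2\sum_jj\beta_j-\sum_jj^2\alpha_j=0 .
$$
Thus $\gamma$ applied to samples of a smooth function is $O(\tau^2)$.

Let $E_n$ be the $G$-norm of the error in the histories, relative to the exact solution $(\sqrt w,\underline{\sqrt w}\,\Phi U)$. The correction (7.2) is smooth, and it vanishes when both differences in (7.4) do. It therefore has size $O((\tau^2+E_n)^2)$. By (7.1), the recursion $\alpha^Ty=0$ is nonexpansive in the $G$-norm. Second order consistency and local Lipschitz continuity then give
$$
E_{n+1}\le(1+C\tau)E_n+C\tau^3+C(\tau^2+E_n)^2 .
$$
While $E_n\le\tau$, the last term can be absorbed into the others. Gronwall's inequality and induction give $E_n=O(\tau^2)$. ∎

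## 8. Conclusions

Energy stability, conservation and free-stream preservation can be achieved together on moving meshes by the method-of-lines, with general mass matrices. This holds for every algebraically stable Runge–Kutta method at its classical order, and for every second order A-stable one-leg method. Square-root variables alone lose conservation unless the Runge–Kutta method is symplectic. Conservative variables alone lose the energy estimate beyond first order, at least when the abscissae are distinct.

The analysis concerns quadratic energies and prescribed mesh motion. The estimates hold in the norm defined by $w^n$, which is exact for polynomial motion of sufficiently low degree and accurate to order $p$ otherwise. The mesh-uniform error estimate is of the stage order. We have not studied computational cost; with a non-diagonal mass matrix, each implicit stage carries one auxiliary vector.

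## Appendix A. General mass matrices

Let $H(t)$ be a $C^k$ family of symmetric positive definite $N\times N$ matrices on a compact interval. We show that $H=M[w]$ for a constant $\Phi$ and positive $C^k$ weights. The decomposition goes back to Motzkin and Wasow [17].

Choose finitely many matrices $\varphi\varphi^T$ that span the symmetric matrices, and let $\Sigma$ be their sum. For fixed $t_0$ and small $\varepsilon>0$, the matrix $H(t_0)-\varepsilon\Sigma$ is positive definite, and hence a sum of further matrices of this form. So $H(t_0)$ is interior to a cone generated by finitely many of them. By compactness, one finite family $\varphi_1\varphi_1^T,\dots,\varphi_Q\varphi_Q^T$ generates a cone containing every $H(t)$ in its interior. Let $\Phi$ have rows $\varphi_l^T$.

For each $t_0$, the matrix $H(t_0)-\varepsilon M[\mathbf 1]$ lies in this cone for small $\varepsilon>0$. Thus $H(t_0)=M[w_0]$ with $w_0>0$. If $L$ is a linear right inverse of $w\mapsto M[w]$, then $w_0+L\big(H(t)-H(t_0)\big)$ is a positive $C^k$ choice of weights near $t_0$. A partition of unity joins these local choices.

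## References

1. D. Boffi and L. Gastaldi, *Stability and geometric conservation laws for ALE formulations*, Comput. Methods Appl. Mech. Engrg. 193 (2004).
2. A. Bonito, I. Kyza and R. H. Nochetto, *Time-discrete higher-order ALE formulations: stability*, SIAM J. Numer. Anal. 51 (2013).
3. J. Brouwer, J. Reiss and J. Sesterhenn, *Conservative time integrators of arbitrary order for skew-symmetric finite-difference discretizations of compressible flow*, Comput. & Fluids 100 (2014).
4. K. Burrage and J. C. Butcher, *Stability criteria for implicit Runge–Kutta methods*, SIAM J. Numer. Anal. 16 (1979).
5. Q. Cheng, C. Cai and J. Qiu, *Transport polynomial exactness for direct ALE-DG methods with nonsmooth mesh motion: a conservative coefficient-evolution framework*, arXiv:2610.15650.
6. M. Crouzeix, *Sur la B-stabilité des méthodes de Runge–Kutta*, Numer. Math. 32 (1979).
7. G. Dahlquist, *G-stability is equivalent to A-stability*, BIT 18 (1978).
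8. G. Dziuk, C. Lubich and D. Mansour, *Runge–Kutta time discretization of parabolic differential equations on evolving surfaces*, IMA J. Numer. Anal. 32 (2012).
9. L. Formaggia and F. Nobile, *A stability analysis for the arbitrary Lagrangian Eulerian formulation with finite elements*, East-West J. Numer. Math. 7 (1999).
10. L. Formaggia and F. Nobile, *Stability analysis of second-order time accurate schemes for ALE-FEM*, Comput. Methods Appl. Mech. Engrg. 193 (2004).
11. J.-L. Guermond and L. Quartapelle, *A projection FEM for variable density incompressible flows*, J. Comput. Phys. 165 (2000).
12. E. Hairer and G. Wanner, *Solving Ordinary Differential Equations II*, 2nd ed., Springer, 1996.
13. T. Kato, *On the adiabatic theorem of quantum mechanics*, J. Phys. Soc. Japan 5 (1950).
14. T. Lundquist, A. Malan and J. Nordström, *A method-of-lines framework for energy stable arbitrary Lagrangian-Eulerian methods*, arXiv:2302.06385.
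15. S. Ma, *A high-order structure-preserving ALE–SAV finite element method for moving contact line flows*, arXiv:2611.10828.
16. S. Ma and Q. Rao, *High-order energy-stable BGN parametric finite element methods for geometric flows*, arXiv:2608.29877.
17. T. S. Motzkin and W. Wasow, *On the approximation of linear elliptic differential equations by difference equations with positive coefficients*, J. Math. and Phys. 31 (1953).
18. S. Nikkar and J. Nordström, *Fully discrete energy stable high order finite difference methods for hyperbolic problems in deforming domains*, J. Comput. Phys. 291 (2015).
19. H. Ranocha, L. Lóczi and D. I. Ketcheson, *General relaxation methods for initial-value problems with application to multistep schemes*, Numer. Math. 146 (2020).
20. W. Rozema, J. C. Kok, R. W. C. P. Verstappen and A. E. P. Veldman, *A symmetry-preserving discretisation and regularisation model for compressible flow with application to turbulent channel flow*, J. Turbul. 15 (2014).
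21. W. Wang, Y. Huang, Y. Yang and H. Wei, *History-compatible energy-stable finite element schemes for variable-density Cahn–Hilliard–Navier–Stokes flows on evolving meshes*, arXiv:2609.21328.
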